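# A Short Proof of the Existence of Characters Satisfying a Maximal Condition for Their Unipotent Support

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Taylor's theorem that, for a simple algebraic group in good characteristic, each Frobenius-stable unipotent class supports a character with the largest possible generic denominator. The main new step is a bound for induced special characters, proved uniformly by Shintani descent. It replaces a case analysis of Hézard and removes one exception from the theorem.

## 1. Introduction

Fix a simple algebraic group $\mathbf G$ over $\overline{\mathbb F}_p$, with $p$ good, and the Frobenius endomorphism $F$ of an $\mathbb F_q$-structure. Write $G=\mathbf G^F$, and similarly for other groups. For $g\in\mathbf G$ let $A_{\mathbf G}(g)$ be the component group of the centraliser of $g$.

Lusztig attaches to each $\chi\in\operatorname{Irr}(G)$ a unipotent class $\mathcal O$, its unipotent support, and an integer $n_\chi$, the denominator of its degree polynomial. This integer divides $|A_{\mathbf G}(u)|$ for $u\in\mathcal O$. For groups with connected centre he stated in [Lus84a, 13.4] that equality is attained on every $F$-stable class. Details were supplied by Hézard [Hez04] and Lusztig [Lus09]. Taylor [Tay14] extended the result to all simple groups, in a precise form suited to generalised Gelfand–Graev representations [Tay13].

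That proof combines the case analyses of [Hez04] and [Lus09] with a further one, which includes a study of half-spin groups and two computer calculations. We shorten it in three ways.

* Once certain group orders agree, the finer requirements follow from one uniform statement, Proposition 4.2. Its first part handles all isogeny types together. Its second part gives a case-free proof of [GH08, Proposition 2.3], which Geck and Hézard asked for.
* In the classical types the characters come from closed formulas. The main one divides a symbol by two, rounding once down and once up.
* In the exceptional types we need a table of 42 classes rather than 157. Proposition 4.2 confirms 28 of its rows by a dimension count.

Existence is still proved type by type, but we do not use the results on maximal denominators in [Hez04], [Lus09] or [Tay14]. We use the general theorems stated in 4.1 and the standard descriptions of families, component groups and the Springer correspondence. In exceptional types we also use 14 entries of published induction tables. For classes with trivial component group in those types, we use the older fact that they arise by $j$-induction.

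Section 2 states the theorem and Section 3 translates it into the language of root data. Section 4 proves the uniform bound, and Section 5 contains the combinatorics of symbols. Section 6 reduces the theorem to three conditions, which the remaining sections verify.

## 2. Stating the Result

**2.1.** Fix a regular embedding $\mathbf G\hookrightarrow\tilde{\mathbf G}$, with dual surjection $\tilde{\mathbf G}^\star\to\mathbf G^\star$. We identify the Weyl groups of these four groups with one group $W$. Let $\tilde s$ lie in the reference maximal torus of $\tilde{\mathbf G}^\star$, and let $s$ be its image in $\mathbf G^\star$. The groups $C_{\tilde{\mathbf G}^\star}(\tilde s)$ and $C_{\mathbf G^\star}(s)^\circ$ have the same Weyl group $W(\tilde s)\leqslant W$.

If the class of $\tilde s$ is Frobenius-stable, then a twist $F_s$ of the dual Frobenius endomorphism by an element of $W$ fixes $\tilde s$. Each $F_s$-stable family of $\operatorname{Irr}(W(\tilde s))$ gives a family $\mathcal F$ of unipotent characters of $(C_{\mathbf G^\star}(s)^\circ)^{F_s}$. Let $\mathcal T$ be the set of such pairs $(\tilde s,\mathcal F)$ for which the image of $s$ in the adjoint quotient is quasi-isolated, meaning that its centraliser lies in no proper Levi subgroup. The group $A_{G^\star}(s)=A_{\mathbf G^\star}(s)^{F_s}$ acts on the unipotent characters.

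**2.2.** The Springer correspondence sends $E\in\operatorname{Irr}(W)$ to a pair $(\mathcal O_E,\mathscr E_E)$. Let $\rho(\mathcal O)$ correspond to the constant local system on $\mathcal O$. Let $b(E)$ be the $b$-invariant, and let $d(E)$ be the dimension of the variety $\mathfrak B_v$ of Borel subgroups containing $v\in\mathcal O_E$.

If $\rho$ is the special character attached to $\mathcal F$, then $j_{W(\tilde s)}^W(\rho)=\rho(\mathcal O)$ for some class $\mathcal O$, and $d(\rho(\mathcal O))=b(\rho)$. This class is the unipotent support of the characters of $\tilde G$ corresponding to $\mathcal F$ under Jordan decomposition [Lus92, §§10–11]. The pair $(\tilde s,\mathcal F)$ is *$d$-good* if every other constituent $E$ of $\operatorname{Ind}_{W(\tilde s)}^W(\rho)$ has $d(E)>b(\rho)$.

Finally, $Z_{\mathbf G}(u)$ denotes the image of $Z(\mathbf G)$ in $A_{\mathbf G}(u)$.

**Theorem 2.3** (cf. [Tay14]). *Let $\mathcal O$ be an $F$-stable unipotent class and let $u\in\mathcal O^F$. There are $(\tilde s,\mathcal F)\in\mathcal T$, with special character $\rho$, and $\psi\in\mathcal F$ such that:*

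* (P1) $n_\psi=|A_{\tilde{\mathbf G}}(u)|$;
* (P2) $|\operatorname{Stab}_{A_{G^\star}(s)}(\psi)|=|Z_{\mathbf G}(u)^F|$;
* (P3) $j_{W(\tilde s)}^W(\rho)=\rho(\mathcal O)$, *so the character of $\tilde G$ corresponding to $\psi$ has unipotent support $\mathcal O$;*
* (P4) *$(\tilde s,\mathcal F)$ is $d$-good.*

*Unless $\mathbf G$ is a spin or half-spin group and $A_{\mathbf G}(u)$ is non-abelian, we also have:*

* (P5) *the equality in* (P2) *holds for every character in $\mathcal F$.*

In [Tay14] the exception applies to (P4) as well.

## 3. The Setup

**3.1.** Let $Q\subseteq X\subseteq P$ be the root, character and weight lattices of $\mathbf G$. On $V=\mathbb R\otimes Q$ the map $F$ acts as $q\tau$, with $\tau$ a graph automorphism. Identify $\overline{\mathbb F}_p^{\,\times}$ with $\mathbb Z_{(p)}/\mathbb Z$. A point $x\in\mathbb Z_{(p)}Q$ then defines an element $\tilde s$, and $W(\tilde s)$ is
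$$W_x=\{w\in W\mid wx-x\in Q\}=\langle s_\alpha\mid \langle x,\alpha^\vee\rangle\in\mathbb Z\rangle .$$
The stabiliser of $s$ in $W$ is $\{w\mid wx-x\in X\}$. As $W$ acts trivially on $P/Q$, the map $w\mapsto wx-x$ embeds $A_{\mathbf G^\star}(s)$ in $X/Q$.

Suppose that $w\tau(qx)\equiv x\pmod Q$. Then the class of $\tilde s$ is Frobenius-stable, and $F_s$ acts on $W_x$ as $w\tau$, up to an inner automorphism. The above embedding carries $F_s$ to $q\tau$.

**3.2.** By a *pair* we now mean $(x,\rho)$ with $x\in\mathbb Z_{(p)}Q$ and $\rho$ a special character of $W_x$. Define the class $\mathcal O(x,\rho)$ by $\rho(\mathcal O(x,\rho))=j_{W_x}^W(\rho)$. Let $1/f_\rho$ be the lowest non-zero coefficient of the generic degree of $\rho$. Put
$$\Omega(x,\rho)=\{wx-x+Q\mid w\in W,\ wx-x\in P,\ {}^w\rho=\rho\}\leqslant P/Q .$$
Both $f_\rho$ and $|\Omega(x,\rho)|$ are prime to $p$.

We call an irreducible factor of $W_x$ *thick* if the corresponding factor of $\rho$ has $f>1$. The group $\Omega(x,\rho)$ permutes the thick factors.

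**3.3.** Write $A_{\rm ad}(u)$, $A_{\rm sc}(u)$ and $Z_{\rm sc}(u)$ for the groups attached to $u$ in the adjoint and simply connected forms of $\mathbf G$. Note that $A_{\tilde{\mathbf G}}(u)\cong A_{\rm ad}(u)$. The character group of $Z_{\rm sc}(u)$ is a subgroup $\Omega(\mathcal O)$ of $P/Q$, and
$$\operatorname{Irr}(Z_{\mathbf G}(u))=\Omega(\mathcal O)\cap X/Q,\qquad |A_{\mathbf G}(u)|=|A_{\rm ad}(u)|\,|\Omega(\mathcal O)\cap X/Q|. \tag{3.4}$$

The parametrisation of classes, the Springer correspondence and $A_{\rm ad}(u)$ do not depend on the good prime $p$. Moreover $\Omega(\mathcal O)$ is the $p'$-part of a group independent of $p$. Indeed, if $u$ is distinguished in a Levi subgroup $\mathbf L$, then $Z(\mathbf L)^\circ$ is a maximal torus of $C_{\mathbf G}(u)$, so $Z_{\mathbf G}(u)\cong Z(\mathbf L)/Z(\mathbf L)^\circ$.

## 4. A Uniform Bound

**4.1.** Let $(x,\rho)$ be a pair and put $\mathcal O=\mathcal O(x,\rho)$. In this paragraph $p$ and $q$ are large, $F$ is split and $\tilde s$ is Frobenius-fixed. Call a unipotent element $v\in G$ *split* if $F$ acts trivially on $A_{\mathbf G}(v)$ and on the set of components of $\mathfrak B_v$. After replacing $F$ by a power, every unipotent class contains a split element. Let $v_a\in G$ denote the twist of $v$ by $a\in A_{\mathbf G}(v)$, and similarly in $\tilde{\mathbf G}$.

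Kawanaka's generalised Gelfand–Graev character has the form $\Gamma_v=\operatorname{Ind}_{H}^{\tilde G}(\theta\circ\lambda)$. Here $\mathbf H$ is a connected $F$-stable unipotent subgroup, $\lambda:\mathbf H\to\mathbb G_a$ is a homomorphism defined over $\mathbb F_q$, and $\theta$ is a non-trivial character of $\mathbb F_q$. The same $\mathbf H$ and $\lambda$, with $\theta\circ\operatorname{Tr}$, give the corresponding character $\Gamma_v^{(m)}$ of $\tilde{\mathbf G}^{F^m}$.

Let $\chi^{(m)}$ be the principal series character of $\tilde{\mathbf G}^{F^m}$ labelled by $(\tilde s,\rho\otimes\operatorname{sgn})$. Its Alvis–Curtis dual has unipotent support $\mathcal O$ and denominator $f_\rho$. For $E\in\operatorname{Irr}(W_x)$ let
$$R_{\tilde s,E}=|W_x|^{-1}\sum_{w\in W_x}E(w)R_{\tilde{\mathbf T}_w}^{\tilde{\mathbf G}}(\tilde s).$$
On unipotent elements this agrees with $R_{1,\operatorname{Ind}E}$. We use three published results.

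**(R1)** ([Lus92, Theorem 11.2]; see also [GM00, Remark 3.8].) If $\langle\Gamma_v^{(m)},\chi^{(m)}\rangle\ne0$, then the class of $v$ is $\mathcal O$ or has smaller dimension. For split $u\in\mathcal O$, with twists taken relative to $F^m$,
$$\sum_{a\in A_{\rm ad}(u)}\langle\Gamma^{(m)}_{u_a},\chi^{(m)}\rangle=|A_{\rm ad}(u)|/f_\rho .$$

**(R2)** ([Lus92, 7.5, 8.6]; see also [Gec99, §2].) Let $E\in\operatorname{Irr}(W)$ and let $v$ be split. Then $\langle\Gamma_v,R_{1,E\otimes\operatorname{sgn}}\rangle$ is zero unless $v\in\overline{\mathcal O_E}$. It equals the rank of $\mathscr E_E$ if $v\in\mathcal O_E$.

**(R3)** (See [Sho95, §2].) For sufficiently divisible $m$, the Shintani descent of an extension $\hat\chi$ of $\chi^{(m)}$ to the finite group $\tilde{\mathbf G}^{F^m}\rtimes\langle F\rangle$ is a root of unity times $R_{\tilde s,\rho\otimes\operatorname{sgn}}$.

The idea of applying Shintani descent to the characters $\Gamma_v$ is Kawanaka's [Kaw87]. We now return to an arbitrary good prime.

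**Proposition 4.2.** *Let $(x,\rho)$ be a pair and let $u\in\mathcal O(x,\rho)$.*

(a) *The integer $f_\rho\,|\Omega(x,\rho)\cap X/Q|$ divides $|A_{\mathbf G}(u)|$.*

(b) *Counted with multiplicity, at most $|A_{\rm ad}(u)|/f_\rho$ constituents $E$ of $\operatorname{Ind}_{W_x}^W(\rho)$ satisfy $d(E)\leqslant b(\rho)$.*

*Proof.* Neither assertion involves $F$. By 3.2 and 3.3 it suffices to prove them in large characteristic. So we may work in the setting of 4.1, with $u$ split.

(a) By [Lus88], the restriction of $\chi^{(1)}$ to $G$ is a sum of $k=|\Omega(x,\rho)\cap X/Q|$ irreducible characters, which are conjugate under $\tilde G$. Form the sum of the generalised Gelfand–Graev characters of $G$ attached to the $u_a$, for $a\in A_{\mathbf G}(u)$. This sum is $\tilde G$-invariant, so its scalar product with $\chi^{(1)}|_G$ is a multiple of $k$. By Frobenius reciprocity and (R1), that scalar product is $|A_{\mathbf G}(u)|/f_\rho$.

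(b) Choose a class $\mathcal O'$ of largest dimension among the $\mathcal O_E$, with $E$ a constituent of $\operatorname{Ind}(\rho)$. Then $\dim\mathcal O'\geqslant\dim\mathcal O$. For split $v\in\mathcal O'$, (R2) gives
$$M:=\langle\Gamma_v,R_{\tilde s,\rho\otimes\operatorname{sgn}}\rangle=\sum_{\mathcal O_E=\mathcal O'}\operatorname{rank}(\mathscr E_E)\,\langle\operatorname{Ind}(\rho),E\rangle>0 .$$

By Frobenius reciprocity $M$ is an average over $H$. The norm map of a connected group is a bijection from the $F$-conjugacy classes of its $F^m$-fixed points to the conjugacy classes of its $F$-fixed points. It preserves centraliser orders, hence averages. It commutes with the homomorphisms $\mathbf H\to\tilde{\mathbf G}$ and $\lambda$, and for $\mathbb G_a$ it is the trace. Therefore (R3) gives
$$M=\Bigl|\frac1{|\mathbf H^{F^m}|}\sum_{h\in\mathbf H^{F^m}}\hat\chi(hF)\,\theta(\operatorname{Tr}\lambda(h))^{-1}\Bigr| .$$

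The expression between the bars is the trace of $F$ on the $\theta\circ\operatorname{Tr}\circ\lambda$-isotypic subspace of a module affording $\hat\chi$. As $F$ has finite order there, $M$ is at most the dimension of that subspace:
$$0<M\leqslant\langle\Gamma_v^{(m)},\chi^{(m)}\rangle .$$
Now (R1) forces $\mathcal O'=\mathcal O$ and $M\leqslant|A_{\rm ad}(u)|/f_\rho$. This holds for every choice of $\mathcal O'$. Hence each constituent with $d(E)\leqslant b(\rho)$ has $\mathcal O_E=\mathcal O$ and is counted in $M$. ∎

**Corollary 4.3.** *Let $\mathcal O=\mathcal O(x,\rho)$ and suppose that $f_\rho=|A_{\rm ad}(u)|$. Then $(x,\rho)$ is $d$-good and $\Omega(x,\rho)\subseteq\Omega(\mathcal O)$.*

*Proof.* The first claim follows from (b). For the second, apply (a) to the group whose lattice satisfies $X/Q=\Omega(x,\rho)$, and use (3.4). ∎

## 5. Classes and Characters in Classical Types

**5.1.** We use the sequence notation of [Lus09]. Let $W_n$ and $W_n'$ be the Weyl groups of types $\mathsf B_n$ and $\mathsf D_n$. Sequences are indexed by $0,\dots,m$, where $m$ is large. We take $m$ even if $\mathbf G$ has type $\mathsf B$ or $\mathsf C$, and odd if it has type $\mathsf D$.

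Encode the character $(\alpha;\beta)$ of $W_n$ by $z=(\dots,\beta_2,\alpha_2,\beta_1,\alpha_1)$, and the character $e$ of $\mathfrak S_n$ by $(\dots,e_2,e_1)$. For $W_n'$ we only meet bipartitions with $\beta_i\leqslant\alpha_i$ for all $i$. Their restrictions to $W_n'$ are irreducible, except in the degenerate case $\alpha=\beta\neq\emptyset$.

Consider a product of such groups acting on disjoint sets of coordinates. Then *$j$-induction to $W_n$ adds the sequences*, and $j$-induction to $W'_n$ gives a constituent of the restriction of that sum (cf. [Lus09, 4.5]). To see this, take the span of the monomials having $z_{m-i}$ exponents equal to $i$, for each $i$. By Young's rule it contains the character $z$ in degree $b(z)$, and its other constituents have smaller $b$-invariant. Multiplying polynomials in disjoint variables adds the sequences.

**5.2.** Put $c_i=\lfloor i/2\rfloor$ and $c_i'=\lceil i/2\rceil$. Call a weakly increasing sequence $\xi$ of non-negative integers *special* if no value occurs three times. Let $\nu(\xi)$ be the number of values occurring exactly once. By [Lus84a, 4.5, 4.6] we have the following.

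* For $m$ even, the special characters of $W_a$ are those with $\xi=z+c$ special, and $f=2^{(\nu(\xi)-1)/2}$.
* For $m$ odd, the special characters of $W_a'$ are those with $\xi=z+c$ special. If $\nu(\xi)>0$, then $a>0$, the character is non-degenerate, and $f=2^{\nu(\xi)/2-1}$. For $m$ even the same holds with $\xi$ obtained from $z+c'$ by deleting the initial $0$.

**5.3.** Let $z$ encode $\rho(\mathcal O)$. Put $y=z+2c$ in types $\mathsf B$ and $\mathsf D$, and $y=z+c+c'$ in type $\mathsf C$. The following facts are in [Lus84b, §§10–14].

The sequence $y$ is a concatenation of *doubles* $(k,k)$ and *intervals* $(k,k+1,\dots,l)$. It increases by at least $2$ from each piece to the next. The interval lengths are the multiplicities of the odd Jordan block sizes of $u$ in types $\mathsf B$ and $\mathsf D$, and of the even sizes in type $\mathsf C$. In type $\mathsf C$ the first interval begins $0,1$ and belongs to the size zero. Let $I$ be the number of intervals.

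* In the special orthogonal or symplectic group, the component group of $u$ has order $2^{\max(I-1,0)}$.
* In types $\mathsf C$ and $\mathsf D$, the element $-1$ is non-trivial in this component group exactly when some interval has odd length. In type $\mathsf C$ the first interval is disregarded here.
* The kernel of $\mathrm{Spin}\to\mathrm{SO}$ embeds in $A_{\rm sc}(u)$ exactly when all intervals have length $1$. If moreover $I\geqslant3$, its image is the derived subgroup of $A_{\rm sc}(u)$.

Lusztig constructs decompositions of $y$ recursively in [Lus09, 2.6–2.11]. We need only the following explicit ones, of which (b) is his 2.11.

**Lemma 5.4.**

(a) *The sequences $\lfloor y/2\rfloor$ and $\lceil y/2\rceil$ are special, and $\nu(\lfloor y/2\rfloor)+\nu(\lceil y/2\rceil)=2I$. An interval of odd length contributes $1$ to each summand.*

(b) *If all intervals have length $1$, then $y=2\xi+e$, with $\xi$ special, $\nu(\xi)=I$, and $e$ non-negative and weakly increasing.*

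(c) *In type $\mathsf D$, if all intervals have even length, then $y-c$ is special with $\nu=2I$. In type $\mathsf C$, if all intervals but the first have even length, then $y-c'$ is special with $\nu=2I-1$.*

*Proof.* (a) After halving, different pieces still have no value in common, and doubles remain doubles. Two neighbours in an interval become equal in exactly one of the halves, and the two halves alternate. So an interval of length $l$ produces $2l$ entries containing $l-1$ doubles, which leaves two single values. If $l$ is odd, there is one in each half by parity.

(b) Every step of $y$ is $0$ or at least $2$. Take $\xi_0=0$ and $\xi_{i+1}-\xi_i=\min(1,y_{i+1}-y_i)$.

(c) By the parity of the lengths, the subtracted sequence has steps $0,1,0,\dots,0$ along each piece of even length. Thus a double remains a double, and an interval of even length acquires steps $1,0,1,\dots,1$, with two single values. The pieces stay separated. In type $\mathsf C$ the first interval has odd length and becomes $0,0,1,1,\dots,k$, with one single value. ∎

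## 6. General Strategy for the Proof of Theorem 2.3

**6.1.** For each $F$-stable class $\mathcal O$ we shall find a pair $(x,\rho)$ satisfying three conditions.

* **(C1)** $\mathcal O(x,\rho)=\mathcal O$, $f_\rho=|A_{\rm ad}(u)|$ and $|\Omega(x,\rho)|\geqslant|Z_{\rm sc}(u)|$.
* **(C2)** The stabiliser of $x+P$ in $W$ fixes no non-zero vector of $V$.
* **(C3)** For some $w\in W$ we have $w\tau(qx)\equiv x\pmod Q$, and $w\tau$ fixes $\rho$ and normalises each thick factor.

None of these involves the lattice $X$.

**Proposition 6.2.** *Assume* (C1)–(C3). *Then $\Omega(x,\rho)=\Omega(\mathcal O)$, and $(x,\rho)$ defines an element of $\mathcal T$ for which* (P1)–(P4) *hold with a suitable $\psi$. If $\Omega(x,\rho)\cap X/Q$ normalises each thick factor, then* (P5) *holds too.*

*Proof.* By (C3) and 3.1 we obtain $\tilde s$ and an $F_s$-stable family $\mathcal F$. The Weyl group of a proper Levi subgroup fixes a non-zero vector, so (C2) gives $(\tilde s,\mathcal F)\in\mathcal T$. Condition (C1) and Corollary 4.3 give (P3), (P4) and $\Omega(x,\rho)=\Omega(\mathcal O)$.

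Let $S$ be the stabiliser of $\mathcal F$ in $A_{G^\star}(s)$. By 3.1 and (3.4),
$$S\cong(\Omega(\mathcal O)\cap X/Q)^{q\tau}=\operatorname{Irr}(Z_{\mathbf G}(u))^F .$$
An automorphism of a finite abelian group fixes as many characters as elements. Hence $|S|=|Z_{\mathbf G}(u)^F|$. The stabiliser of any $\psi\in\mathcal F$ lies in $S$, so (P2) holds exactly when $S$ fixes $\psi$.

A family with $f=1$ has one member. So a member of $\mathcal F$ amounts to a choice of unipotent character, in the given family, for each thick factor. These factors are $F_s$-stable. On each one there is a choice whose denominator is the value of $f$ for that factor [Lus84a, 4.26.3].

A unipotent character of a simple group that is moved by an algebraic automorphism commuting with the Frobenius endomorphism is alone in its family ([Lus88]; see [Mal07, §3]). Thus an element of $S$ normalising a thick factor fixes all the choices for that factor. This proves the assertion about (P5).

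In general, choose a character with denominator $f$ on one thick factor in each $S$-orbit, and transport it by $S$. The resulting $\psi$ is $S$-stable and has $n_\psi=f_\rho$. This gives (P1) and (P2). ∎

**Remark 6.3.** Let $\Lambda(x,\rho)$ be the preimage of $\Omega(x,\rho)$ in $P$. If there is at most one thick factor, it suffices to verify the congruence in (C3) modulo $\Lambda(x,\rho)$. Indeed, suppose that $w\tau(qx)=x+\mu$ with $\mu\in\Lambda(x,\rho)$. Choose $v\in W$ fixing $\rho$ with $vx\equiv x-\mu\pmod Q$, and replace $w$ by $vw$. A similar correction is used in [Tay14, §6].

## 7. Type $\mathsf A_n$ ($n\geqslant1$)

**7.1.** Let $\lambda$ be the Jordan type of $u$, and let $k$ be the $p'$-part of the greatest common divisor of its parts. Then $A_{\rm ad}(u)=1$ and $|Z_{\rm sc}(u)|=k$. Let $x$ have the coordinates $(k+1-2i)/2k$, for $1\leqslant i\leqslant k$, each repeated $(n+1)/k$ times. Then $W_x=(\mathfrak S_{(n+1)/k})^k$. As in [Lus09, 3.2] we take $\rho=(\lambda/k)^{\boxtimes k}$. Since $j$-induction adds partitions, $j(\rho)=\lambda=\rho(\mathcal O)$.

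Modulo $\mathbb Z$, the coordinates of $x$ are the solutions of $kt\equiv(k-1)/2$. Translation by $1/k$ permutes these cyclically. This gives an element of order $k$ in $\Omega(x,\rho)$, and shows that the stabiliser of $x+P$ is transitive on coordinates. Hence (C1) and (C2) hold.

Multiplication by $\pm q$ also permutes the solutions, because $q$ is prime to $k$. As $\tau\in\pm W$, this gives (C3). There are no thick factors, so (P5) holds.

## 8. Type $\mathsf B_n$ ($n\geqslant2$)

**8.1.** The following notation is used in this section and the next two. Put
$$x(a,t,b)=\bigl(0^a,(\tfrac14)^t,(\tfrac12)^b\bigr),\qquad h=(\tfrac12,\dots,\tfrac12),$$
where exponents denote repetition. Choose $\varepsilon=\pm1$ with $\varepsilon q\equiv1\pmod4$. Then $\varepsilon qx\equiv x\pmod{\mathbb Z^n}$ for $x=x(a,t,b)$.

Let $\sigma_i$ change the sign of the $i$th coordinate, and let $\omega(x_1,\dots,x_n)=(-x_n,\dots,-x_1)$. For $x=x(a,t,a)$ we have $\omega x=x-h$.

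**8.2.** In type $\mathsf B_n$ we have $Q=\mathbb Z^n$, $P=Q+\mathbb Zh$ and $|A_{\rm ad}(u)|=2^{I-1}$. For $x=x(a,t,b)$ we have $W_x=W_a\times\mathfrak S_t\times W_b$, and (C3) holds with $w=\varepsilon$.

Suppose that some interval has length greater than $1$, so that $Z_{\rm sc}(u)=1$. Take $t=0$ and let $\rho$ have factors $\lfloor y/2\rfloor-c$ and $\lceil y/2\rceil-c$. Here, as below, the factors determine $a$ and $b$. They add up to $z$, and $f_\rho=2^{I-1}$ by Lemma 5.4(a). So (C1) holds. Condition (C2) holds because $-1\in W_x$, and (P5) holds because $\Omega(\mathcal O)$ is trivial.

Otherwise $|Z_{\rm sc}(u)|=2$. Write $y=2\xi+e$ as in Lemma 5.4(b). Take $x=x(a,t,a)$ and $\rho=(\xi-c)\boxtimes e\boxtimes(\xi-c)$. Again the factors add up to $z$ and $f_\rho=2^{I-1}$. The element $\omega$ fixes $\rho$, so $\Omega(x,\rho)=P/Q$ and (C1) holds. It also negates the vectors fixed by $W_x$, which gives (C2).

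In this last case (P5) can fail only if $X=P$ and there are thick factors, so that $I\geqslant3$. Then $\mathbf G$ is a spin group and $A_{\mathbf G}(u)$ is non-abelian.

## 9. Type $\mathsf C_n$ ($n\geqslant3$)

**9.1.** Here $P=\mathbb Z^n$, and $Q$ consists of the vectors with even sum. Suppose that all intervals but the first have even length. Then $Z_{\rm sc}(u)=1$. By Lemma 5.4(c), $\rho(\mathcal O)$ is special with $f=2^{I-1}=|A_{\rm ad}(u)|$, and we take $x=0$.

Otherwise $|Z_{\rm sc}(u)|=2$ and $|A_{\rm ad}(u)|=2^{I-2}$. Take $x=x(a,0,b)$, so that $W_x=W_a\times W_b'$. Let $\rho$ have factors $\lfloor y/2\rfloor-c$ and $\lceil y/2\rceil-c'$, which add up to $z$. By Lemma 5.4(a), $\lceil y/2\rceil$ has a single value besides its initial $0$. Hence $b>0$, the second factor is non-degenerate, and $f_\rho=2^{I-2}$.

The element $\sigma_n$ fixes $\rho$ and moves $x$ by an element of $P\setminus Q$. This gives (C1), and also (C3) with $w=1$ or $w=\sigma_n$. Condition (C2) holds because $-1$ fixes $x+P$. Distinct thick factors have different types, so (P5) holds.

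## 10. Type $\mathsf D_n$ ($n\geqslant4$)

**10.1.** Here $Q$ consists of the integer vectors with even sum, and $P=\mathbb Z^n+\mathbb Zh$. For $x=x(a,t,b)$ we have $W_x=W_a'\times\mathfrak S_t\times W_b'$. Until 10.4 we assume that $\tau^2=1$, and choose coordinates with $\tau\in\{1,\sigma_n\}$. By 5.3 there are four cases.

| Case | Intervals of $y$ | Order of $A_{\rm ad}(u)$ | Order of $Z_{\rm sc}(u)$ |
|---|---|---|---|
| (i) | $I>0$, all lengths even | $2^{I-1}$ | 1 |
| (ii) | some length odd, some length $>1$ | $2^{I-2}$ | 2 |
| (iii) | $I>0$, all lengths $1$ | $2^{I-2}$ | 4 |
| (iv) | $I=0$ | 1 | 2 |

In case (i) take $x=0$. By Lemma 5.4(c), $\rho(\mathcal O)$ is special with $f=2^{I-1}$. It is $\tau$-stable because $\mathcal O$ is $F$-stable.

**10.2.** In cases (ii) and (iii) define $(x,\rho)$ by the two formulas of 8.2, respectively. By Lemma 5.4 we have $a,b>0$, both outer factors of $\rho$ are non-degenerate, and $f_\rho=2^{I-2}$. In particular $\sigma_1$ and $\sigma_n$ fix $\rho$ and normalise the thick factors. Moreover $\sigma_1x=x$ and $\sigma_nx-x\in\mathbb Z^n\setminus Q$.

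The element $\sigma_1\sigma_n\in W$ shows that $\mathbb Z^n/Q\subseteq\Omega(x,\rho)$. In case (iii), whichever of $\omega$ and $\sigma_n\omega$ lies in $W$ shows that $h+Q\in\Omega(x,\rho)$. This proves (C1). These elements and $W_x$ have no common non-zero fixed vector, which proves (C2).

For (C3), choose $g\in\{\varepsilon,\varepsilon\sigma_n\}$ with $g(qx)\equiv x\pmod Q$. One of $g$ and $\sigma_1g$ lies in $W\tau$, and it has the required properties.

The subgroup $\mathbb Z^n/Q$ normalises the thick factors, and in case (ii) it is all of $\Omega(x,\rho)$ by Proposition 6.2. So (P5) can fail only in case (iii), with $I\geqslant4$ and $X\not\subseteq\mathbb Z^n$. Then $\mathbf G$ is a spin or half-spin group. The centre of the spin group embeds in $A_{\rm sc}(u)$, so the kernel of $\mathrm{Spin}\to\mathrm{SO}$ survives in $A_{\mathbf G}(u)$. By 5.3 this group is non-abelian.

**10.3.** In case (iv) the class is very even, so $n$ is even and $\tau=1$. Lemma 5.4(b) gives $\xi=c$ and $z=e$. Take $\rho=e$, and let $x$ be $x(0,n,0)$ or its image under $\sigma_n$. By 5.1 these two choices yield the two constituents of the degenerate character $z$, so one of them yields $\rho(\mathcal O)$.

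The element $-1\in W$ fixes $\rho$ and moves $x$ by $-2x\in P\setminus Q$. This gives (C1) and (C2). Since $4x\in Q$, (C3) holds with $w=\varepsilon$. There are no thick factors.

**10.4.** Suppose that $n=4$ and $\tau$ has order $3$. We use the same pairs, so only (C3) needs proof. The group $\Omega(\mathcal O)$ is $\tau$-stable, so we are in case (i) or (iii). Case (i) is unchanged.

In case (iii) we may conjugate $x$ to $(\frac12,\frac14,\frac14,0)$ or $(\frac12,\frac12,0,0)$, both of which are fixed by $\tau$. The group $W_x$ has type $\mathsf A_1$ or $4\mathsf A_1$, and $\Omega(x,\rho)=P/Q$ is transitive on its factors. So $\rho$ is the trivial or the sign character. Remark 6.3 now applies with $w=\varepsilon$.

## 11. Exceptional Types

**11.1.** Let $m_i$ be the coefficients of the highest coroot and $\varpi_i$ the fundamental weights, with $m_0=1$ and $\varpi_0=0$. The fundamental alcove has vertices $\varpi_i/m_i$. Following Bonnafé [Bon05], we use the barycentre $x_\Sigma$ of the vertices indexed by a set $\Sigma$.

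The Dynkin diagram of $W_{x_\Sigma}$ is obtained by deleting $\Sigma$ from the extended diagram of $\mathbf G^\star$. The group $P/Q$ acts on the extended diagram, and $\Omega(x_\Sigma,\rho)$ is the stabiliser of $(\Sigma,\rho)$. We allow the following sets $\Sigma$, in Bourbaki's numbering.

* In $\mathsf G_2$, $\mathsf F_4$ and $\mathsf E_8$: any single node.
* In $\mathsf E_6$: $\{0\}$, $\{2\}$, $\{4\}$, $\{0,1,6\}$, $\{2,3,5\}$. These give the types $\mathsf E_6$, $\mathsf A_5\mathsf A_1$, $3\mathsf A_2$, $\mathsf D_4$, $4\mathsf A_1$.
* In $\mathsf E_7$: $\{0\}$, $\{1\}$, $\{2\}$, $\{3\}$, $\{4\}$, $\{0,7\}$, $\{1,6\}$, $\{3,5\}$. These give the types $\mathsf E_7$, $\mathsf D_6\mathsf A_1$, $\mathsf A_7$, $\mathsf A_5\mathsf A_2$, $\mathsf A_3\mathsf A_3\mathsf A_1$, $\mathsf E_6$, $\mathsf D_4\mathsf A_1\mathsf A_1$, $3\mathsf A_2$.

Every single node is $P/Q$-conjugate to an allowed one. All denominators are products of bad primes, so $x_\Sigma\in\mathbb Z_{(p)}Q$.

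**Lemma 11.2.** *Let $(x_\Sigma,\rho)$ be a pair with $\Sigma$ allowed and with at most one thick factor. Assume that $\rho$ is $P/Q$-stable if $|\Sigma|>1$, stable under the graph automorphism if $\mathbf G$ has type $\mathsf E_6$, and the sign character if $W_{x_\Sigma}$ has type $2\mathsf A_4$. Then* (C2) *and* (C3) *hold.*

*Proof.* Put $x=x_\Sigma$. The stabiliser of $\Sigma$ in $P/Q$ is transitive on $\Sigma$. So $x$ is the only fixed point of its stabiliser in $P\rtimes W$, which is (C2).

Let $k=m_i|\Sigma|$ for $i\in\Sigma$. Then $k\leqslant6$ and $kx\in\Lambda(x,\rho)$. Indeed, $\Lambda(x,\rho)=P$ if $|\Sigma|>1$ or if $W_x$ is $\mathsf A_7$ in $\mathsf E_7$. In the other cases $kx=\varpi_i\in Q$.

If $k\ne5$, then $q\equiv\pm1\pmod k$. Let $w_0$ be the longest element of $W$. The graph automorphisms $\tau$ and $-w_0$ fix $x$ and $\rho$, so Remark 6.3 applies with $w=1$ or $w=w_0$.

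If $k=5$, then $x$ is the only point of the alcove of $\mathsf E_8$ whose reflection group has type $2\mathsf A_4$. As $W_{qx}=W_x$, some $w$ satisfies $w(qx)\equiv x\pmod Q$, and it fixes the sign character. ∎

**11.3.** It remains to satisfy (C1) with a pair as in Lemma 11.2. Property (P5) is then automatic, as there is at most one thick factor.

First suppose that $A_{\rm sc}(u)=1$. Every $\rho(\mathcal O)$ is $j$-induced from a special character of $W_J$ for some proper subset $J$ of the extended diagram ([AL82], [Lus84a, 13.3]; this is the surjectivity of the duality map in [Som01]). Take $J$ minimal. If all components of $J$ have type $\mathsf A$, the character is the sign character, since every character of a symmetric group is $j$-induced from the sign character of a Young subgroup.

If $J$ is not a maximal proper subset, it lies in at least two such subsets. Choose one which is neither $3\mathsf A_2$ in $\mathsf E_6$ nor $2\mathsf A_4$ in $\mathsf E_8$, and $j$-induce to it. This preserves special characters.

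In either case, conjugating by $P/Q$ gives a pair $(x_\Sigma,\rho)$ with $\Sigma$ an allowed node. Proposition 4.2(a) gives $f_\rho=1$, so (C1) holds. The graph automorphism of $\mathsf E_6$ fixes all characters of the subgroups $\mathsf E_6$ and $\mathsf A_5\mathsf A_1$, so Lemma 11.2 applies.

Next, if $\rho(\mathcal O)$ is special with $f=|A_{\rm sc}(u)|$, take $x=0$.

**11.4.** By the lists of classes and families in [Car85, Chapter 13] and [CM93, §8.4], there remain the 42 classes below. Characters of exceptional Weyl groups are labelled as in [Car85]. In each row $b=b(\rho)=\dim\mathfrak B_u$ and $f=f_\rho=|A_{\rm ad}(u)|$.

For the class $A_3+A_2$ in $\mathsf E_7$ we have $Z_{\rm sc}(u)=1$. In all other rows $(\Sigma,\rho)$ is $P/Q$-stable. The hypotheses of Lemma 11.2 are visible from the entries. Thus only the equality $\mathcal O(x,\rho)=\mathcal O$ needs checking.

Where the last column is empty, $\mathcal O$ is the only class with $\dim\mathfrak B_u=b$ such that $f$ divides $|A_{\rm ad}(u)|$ and $f\,|\Omega(x,\rho)|$ divides $|A_{\rm sc}(u)|$. Proposition 4.2(a) then forces the equality.

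In the other 14 rows, $\rho$ is $j$-induced from the sign character of a parabolic subgroup of $W_x$ of the type $\Psi$ shown. Hence $\mathcal O(x,\rho)$ is the Sommers dual of the regular class of $\Psi$. It can be read from [Som01], or from the induction tables [Alv05].

No novelty is claimed for these data; compare [Hez04], [Lus09, §7] and [Tay14]. (In the arXiv version of [Tay14], the entries for $C_3(a_1)$ and $F_4(a_2)$ have $b$-invariants $2$ and $5$, and so differ from ours.)

| $\mathbf G$ | $\mathcal O$ | $W_x$ | $\rho$ | $b$ | $f$ | $\Psi$ |
|---|---|---|---|---|---|---|
| $\mathsf F_4$ | $A_2$ | $B_4$ | $(1;1^3)$ | 9 | 2 | |
| | $B_2$ | $B_4$ | $(1^2;1^2)$ | 6 | 2 | |
| | $C_3(a_1)$ | $C_3A_1$ | $(1;1^2)\boxtimes\operatorname{sgn}$ | 5 | 2 | |
| | $F_4(a_2)$ | $B_4$ | $(2;2)$ | 2 | 2 | |
| $\mathsf E_6$ | $2A_2$ | $D_4$ | $\operatorname{sgn}$ | 12 | 1 | |
| | $2A_2+A_1$ | $3A_2$ | $\operatorname{sgn}$ | 9 | 1 | |
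| | $A_5$ | $4A_1$ | $\operatorname{sgn}$ | 4 | 1 | |
| | $E_6(a_3)$ | $D_4$ | $(21;1)$ | 3 | 2 | |
| | $E_6(a_1)$ | $D_4$ | $(3;1)$ | 1 | 1 | |
| | $E_6$ | $D_4$ | $1$ | 0 | 1 | |
| $\mathsf E_7$ | $(3A_1)''$ | $E_6$ | $\phi_{1,36}$ | 36 | 1 | |
| | $4A_1$ | $A_7$ | $(1^8)$ | 28 | 1 | |
| | $A_2+3A_1$ | $A_7$ | $(2,1^6)$ | 21 | 1 | |
| | $(A_3+A_1)''$ | $E_6$ | $\phi_{20,20}$ | 20 | 1 | |
| | $A_3+2A_1$ | $A_7$ | $(2^2,1^4)$ | 16 | 1 | $A_5A_1$ |
| | $D_4(a_1)+A_1$ | $E_6$ | $\phi_{30,15}$ | 15 | 2 | |
| | $A_3+A_2$ | $D_6A_1$ | $(21^3;1)\boxtimes\operatorname{sgn}$ | 14 | 2 | |
| | $A_3+A_2+A_1$ | $A_7$ | $(2^3,1^2)$ | 13 | 1 | $A_4A_2$ |
| | $(A_5)''$ | $E_6$ | $\phi_{24,12}$ | 12 | 1 | $D_4$ |
| | $D_4+A_1$ | $A_7$ | $(2^4)$ | 12 | 1 | $2A_3$ |
| | $A_5+A_1$ | $3A_2$ | $\operatorname{sgn}$ | 9 | 1 | $3A_2$ |
| | $D_5(a_1)+A_1$ | $A_7$ | $(3,2^2,1)$ | 9 | 1 | $A_3A_2$ |
| | $D_6(a_2)$ | $A_7$ | $(3^2,1^2)$ | 8 | 1 | $A_3A_1A_1$ |
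| | $E_7(a_5)$ | $E_6$ | $\phi_{80,7}$ | 7 | 6 | |
| | $D_5+A_1$ | $A_7$ | $(4,2^2)$ | 6 | 1 | $2A_2$ |
| | $D_6(a_1)$ | $A_7$ | $(5,1^3)$ | 6 | 1 | $A_3$ |
| | $E_7(a_4)$ | $D_4A_1A_1$ | $(21;1)\boxtimes\operatorname{sgn}\boxtimes\operatorname{sgn}$ | 5 | 2 | |
| | $D_6$ | $A_7$ | $(4^2)$ | 4 | 1 | $4A_1$ |
| | $E_7(a_3)$ | $E_6$ | $\phi_{30,3}$ | 3 | 2 | |
| | $E_7(a_2)$ | $E_6$ | $\phi_{20,2}$ | 2 | 1 | |
| | $E_7(a_1)$ | $E_6$ | $\phi_{6,1}$ | 1 | 1 | |
| | $E_7$ | $E_6$ | $1$ | 0 | 1 | |
| $\mathsf E_8$ | $A_3+A_2$ | $E_7A_1$ | $\phi_{56,30}\boxtimes\operatorname{sgn}$ | 31 | 2 | |
| | $D_4+A_2$ | $D_8$ | $(21^3;1^3)$ | 21 | 2 | $A_6$ |
| | $D_6(a_2)$ | $D_8$ | $(2^21^2;1^2)$ | 18 | 2 | $D_4A_3$ |
| | $E_6(a_3)+A_1$ | $E_6A_2$ | $\phi_{30,15}\boxtimes\operatorname{sgn}$ | 18 | 2 | $A_5A_2$ |
| | $E_7(a_5)$ | $E_7A_1$ | $\phi_{315,16}\boxtimes\operatorname{sgn}$ | 17 | 6 | |
| | $E_7(a_4)$ | $E_7A_1$ | $\phi_{420,13}\boxtimes\operatorname{sgn}$ | 14 | 2 | |
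| | $D_5+A_2$ | $D_8$ | $(2^21;21)$ | 13 | 2 | $A_4A_2$ |
| | $E_8(b_6)$ | $E_6A_2$ | $\phi_{80,7}\boxtimes\operatorname{sgn}$ | 10 | 6 | |
| | $D_7(a_1)$ | $E_7A_1$ | $\phi_{405,8}\boxtimes\operatorname{sgn}$ | 9 | 2 | |
| | $E_8(b_4)$ | $E_7A_1$ | $\phi_{120,4}\boxtimes\operatorname{sgn}$ | 5 | 2 | |

This completes the proof of Theorem 2.3. ∎
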